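\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\lstar}{\ell^\star}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\Wealth}{Wealth}

\title{Rejection Times of Betting Tests with Bounded Payoffs:\\ A Short Proof of the Uniform Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A portfolio test divides its capital among constant bets according to a prior, and rejects the null once the total wealth is large. Orabona recently determined the first-order rejection time of such tests for bounded observations, in $L^1$ and uniformly over all alternatives. The difficult half of his theorem says that rejection does not come early. We give a short proof of the whole theorem, under the same assumptions. We cut the bets into three ranges and control each range by Ville's inequality, applied under the alternative. This traps the rejection time between two first-passage times of a single random walk, the log wealth of the oracle bettor, and Wald's identities finish the argument. The proof needs no change of measure, no quadratic approximation of the wealth, and no concentration of empirical moments.
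\end{abstract}

\section{Introduction}
\label{sec:intro}

Imagine a gambler who doubts that observations $X_1,X_2,\ldots\in[0,1]$ have mean $\mu_0$. She may buy or sell the payoff $X_i-\mu_0$ at price zero. If the mean is indeed $\mu_0$, she multiplies her capital by $1/\alpha$ with probability at most $\alpha$~\citep{Ville39}, so reaching this target is a valid reason to reject~\citep{Shafer21,RamdasW25}.

If she knew the true law $Q$, she would play the constant bet $\beta_Q^\star$ with the largest expected log return $\lstar_Q$, and would need about $\ln(1/\alpha)/\lstar_Q$ rounds. Without this knowledge, she can average over all constant bets with a prior $F$. \citet{Orabona26} found how long she then waits. Under regularity conditions on $F$, the rejection time is asymptotic to
\begin{equation}
\label{eq:intro}
\frac{\ln(1/\alpha)+a_Q(F)\LL(|\beta_Q^\star|)}{\lstar_Q},
\qquad\text{where }\LL(x):=\ln\max\{1,\ln(1/x)\},
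\end{equation}
as $\alpha\to0$, uniformly over every alternative. The coefficient $a_Q(F)$ measures how quickly the prior thins out near the zero bet.

The formula has a simple reading: the portfolio earns the oracle's wealth, discounted by the prior mass of the bets comparable to $\beta_Q^\star$. It is easy to see that the portfolio earns at least this much. To show that it earns no more, the original proof approximates the random log wealth by a parabola, and controls the approximation uniformly in time and in $Q$. Hence, we ask \emph{whether the portfolio can be bounded directly by the discounted wealth of the oracle}.

We show that it can (Lemma~\ref{lemma:envelope}). Bets well below the oracle bet have too little drift to matter. Bets comparable to it cannot beat it by much, by log-optimality. Bets well above it cannot beat the smallest among them by much, and that one never becomes rich. Each of these statements is an instance of Ville's inequality under $Q$, and they hold for every prior and every alternative. So, vanishing variance and oracle bets at the endpoints need no separate treatment.

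Section~\ref{sec:main} states the theorem, outlines the argument, and compares it with the original one. Appendix~\ref{sec:proofs} contains the complete proof.

\section{Related work}
\label{sec:related}

The theorem proved here is due to \citet[Theorem~2]{Orabona26}, and we know of no other proof than his. Our contribution is the argument. The tests are universal portfolios~\citep{Cover91} on two stocks, as observed by \citet{OrabonaJ24}, and the priors of interest descend from those of \citet{Robbins70}.

\paragraph{From log-optimality to wealth comparisons.}
The wealth of any strategy, divided by that of the log-optimal one, is a supermartingale. This classical fact is known as the numeraire property~\citep{Breiman61,BellC80,AlgoetC88,Long90}. \citet{LarssonRR25} develop it for e-values, and \citet{Waudby-SmithSJ26} use it to analyze betting tests. We apply it to the full interval of bets, and also to the subinterval of large bets. Combining a Markov-type inequality with the prior mass of a set is a standard step in Bayesian asymptotics~\citep[e.g.,][]{BarronSW99}. Our second-moment estimate is a case of the principle that the central condition implies a Bernstein condition~\citep{vanErvenGMRW15}. The estimate also appears in \citet[proof of Lemma~18]{Orabona26}, with a different derivation.

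For the easy half of the theorem, we restrict the prior to a short interval and use concavity. This idea comes from \citet{Orabona18} and \citet{OrabonaJ24}, and \citet[Lemmas~19 and~20]{Orabona26} uses it for the same purpose. Our lower estimate of the prior mass is essentially his.

\paragraph{Expected rejection times.}
\citet{Farrell64} discovered the iterated-logarithm cost near the null. \citet{RobbinsS74} and \citet{PollakS75} approximate the expected sample size of mixture tests in parametric models. Comparing a mixture rule with the first-passage time of a random walk is the viewpoint of nonlinear renewal theory~\citep{LaiS77}. We borrow this viewpoint, but none of its theorems. For bounded means, \citet{Waudby-SmithSJ26} and \citet{AgrawalRR26} obtain the sharp limit at a fixed alternative, and the latter also give the correct order near a nondegenerate null at fixed $\alpha$.

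\section{Setting}
\label{sec:setting}

Fix $\mu_0\in(0,1)$, and let $\cQ$ be the set of laws on $[0,1]$ whose mean differs from $\mu_0$. The observations $X_1,X_2,\ldots$ are i.i.d.\ copies of $X\sim Q\in\cQ$. Put
\[
Y_i:=X_i-\mu_0,\qquad Y:=X-\mu_0,\qquad M:=\max\{1/\mu_0,1/(1-\mu_0)\}\geq2\,.
\]
A bet $\beta$ is \emph{admissible} if $-1/(1-\mu_0)\leq\beta\leq1/\mu_0$. In that case, $0\leq1+\beta Y\leq M$.

\paragraph{Portfolio tests.}
A \emph{prior} $F$ is a probability measure that gives full mass to the admissible bets. The wealth of a constant bet, the wealth of the portfolio, and the rejection time are
\[
\Wealth_n(\beta):=\prod_{i=1}^n(1+\beta Y_i),\qquad
\Wealth_n^F:=\int\Wealth_n(\beta)\,\mathrm dF(\beta),\qquad
\tau_\alpha^F:=\inf\{n\geq1:\Wealth_n^F\geq1/\alpha\}\,.
\]

\paragraph{The oracle bettor.}
On the admissible interval, $\ell_Q(\beta):=\E_Q[\ln(1+\beta Y)]$ is upper semicontinuous, and strictly concave where finite. Denote its maximizer by $\beta_Q^\star$ and its maximum by $\lstar_Q$. Since $\ell_Q(0)=0$ and $\ell_Q'(0)=\E_Q[Y]\neq0$, we have $\lstar_Q>0$. Moreover, $\lstar_Q\leq\beta_Q^\star\E_Q[Y]$, so $\beta_Q^\star$ and $\E_Q[Y]$ have the same sign.

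\paragraph{Two classical tools.}
Besides elementary measure theory, we rely only on the following facts.
\begin{itemize}
\item \emph{Ville's inequality}~\citep{Ville39}. If $(U_n)_{n\geq0}$ is a nonnegative supermartingale with $U_0\leq1$, then $\Pr\{\sup_nU_n\geq u\}\leq1/u$ for every $u>0$.
\item \emph{Wald's identities}~\citep{ChowRT65}. Let $G_n$ be the partial sums of i.i.d.\ variables with mean $m$ and variance $\sigma^2<\infty$, and let $T$ be a stopping time with $\E[T]<\infty$. Then, $\E[G_T]=m\E[T]$ and $\E[(G_T-mT)^2]=\sigma^2\E[T]$.
\end{itemize}

\section{Main result}
\label{sec:main}

We now state the theorem and explain the idea of the proof. The details are in Appendix~\ref{sec:proofs}.

\subsection{The uniform formula}

We begin with the class of priors considered by \citet{Orabona26}.
\begin{definition}[Decay indices]
\label{def:prior}
Suppose that $F$ has a density $f$ whose infimum is positive on every compact subset of $(-1/(1-\mu_0),1/\mu_0)\setminus\{0\}$. The \emph{decay indices} of $F$ are the one-sided limits
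\[
a_\pm(F):=\lim_{\beta\to0^\pm}\ \frac{-\ln(|\beta|f(\beta))}{\ln\ln(1/|\beta|)},
\]
which we require to exist in $[-\infty,+\infty]$. Set $a(F):=\max\{a_+(F),a_-(F)\}$.
\end{definition}
An index below 1 would give $f(\beta)\geq1/(|\beta|\ln(1/|\beta|))$ on one side of zero for all small $|\beta|$, and $f$ would not be integrable. Hence, $a_\pm(F)\geq1$.

\begin{theorem}[\citealp{Orabona26}]
\label{thm:main}
Let $F$ be as in Definition~\ref{def:prior}, with $a(F)<\infty$. Let $a_Q(F)$ be $a_+(F)$ if $\beta_Q^\star>0$ and $a_-(F)$ if $\beta_Q^\star<0$, and denote the quantity in \eqref{eq:intro} by $\widetilde B_\alpha^F(Q)$. Then,
\[
\lim_{\alpha\downarrow0}\ \sup_{Q\in\cQ}\ \E_Q\left[\left|\frac{\tau_\alpha^F}{\widetilde B_\alpha^F(Q)}-1\right|\right]=0\,.
\]
Consequently, $\E_Q[\tau_\alpha^F]/\widetilde B_\alpha^F(Q)\to1$ uniformly over $\cQ$.
\end{theorem}
\begin{proof}[Proof sketch]
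Say $b:=\beta_Q^\star>0$, and let $H$ be the numerator in \eqref{eq:intro}. By concavity, the bets just below $b$ earn almost as much log wealth as $b$. So, the portfolio has rejected by the time $\ln\Wealth_n(b)$ is slightly above $H$.

For the converse, cut the bets at $b/H$ and at $c:=4Mb$. A bet below $b/H$ has expected wealth $O(1)$ up to time $H/\lstar_Q$. In the middle range, $\Wealth_n(\beta)/\Wealth_n(b)$ is a supermartingale. For $\beta>c$, the same is true of $\Wealth_n(\beta)/\Wealth_n(c)$, and a cubic identity bounds $\Wealth_n(c)$ by the square of a supermartingale. Thus, with high probability and up to negligible terms and factors, $\Wealth_n^F$ is at most $F([b/H,4Mb])\Wealth_n(b)$ until time $H/\lstar_Q$. The middle range has logarithmic length only $\ln(4MH)$, so its mass is at most about $e^{-a_+(F)\LL(b)}$. Hence, rejection before time $H/\lstar_Q$ requires $\ln\Wealth_n(b)$ to come close to $H$.

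Finally, the steps of the random walk $\ln\Wealth_n(b)$ have variance at most $2M$ times their mean. By Wald's identities, both passage times are close to $H/\lstar_Q$ in $L^1$, uniformly in $Q$.
\end{proof}

\subsection{Comparison with the original proof}

\citet[Appendix~A]{Orabona26} first constructs the Kullback--Leibler projection of $Q$ on the null (his Lemma~17). He then excludes early rejection in two different ways. For oracle bets away from zero, he combines a change of measure with Kolmogorov's inequality (Lemma~18). For small oracle bets, he expands the mean and the growth rate around zero, and splits time in two periods (Lemma~21). A second change of measure covers the first period. The second one requires time-uniform concentration of two empirical moments, a quadratic bound on the log wealth, and a chord inequality to absorb the singularity of the density.

Here, Lemma~\ref{lemma:envelope} takes the place of these two arguments, and the projection is never constructed. No null distribution appears in the proof. The singularity causes no trouble, because we use only the bound 1 on the total mass of the bets below $b/H$. The size of $b$ matters only in two elementary places: in estimating the prior mass of two intervals, and in checking whether there is any bet above $4Mb$. His Lemma~21 also bounds the probability of early rejection at small oracle bets by a power of $\alpha$. The theorem does not need this rate, and we do not reprove it.

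\section{Conclusion}
\label{sec:conclusion}

We have proved the uniform formula for the rejection time by comparing the portfolio with the oracle bettor from both sides. The two wealth comparisons hold for arbitrary priors, including discrete ones, and the decay indices serve only to estimate the mass of two intervals. The treatment of large bets uses the ordering of the real line. It would be interesting to find a substitute for portfolios with more than two stocks.

\appendix

\section{Proofs of Section~\ref{sec:main}}
\label{sec:proofs}

The substitution $(X,\mu_0,\beta)\mapsto(1-X,1-\mu_0,-\beta)$ preserves $M$ and all wealths, and exchanges the two indices. So, it suffices to consider alternatives with $\beta_Q^\star>0$. We write
\[
b:=\beta_Q^\star>0,\qquad \ell:=\lstar_Q>0,\qquad \Delta:=\E_Q[Y]>0\,.
\]
All probabilities, expectations, and supermartingales refer to $Q$ and to the natural filtration.

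We start with the numeraire property, both for the oracle bet and for any larger bet.
\begin{lemma}
\label{lemma:ratio}
Let $\beta$ be admissible, and suppose that either $c=b$ or $b<c<\beta$. Then, $1+cY>0$ almost surely and
\[
\E\left[\frac{1+\beta Y}{1+cY}\right]\leq1\,.
\]
In particular, $\Wealth_n(\beta)/\Wealth_n(c)$ is a nonnegative supermartingale.
\end{lemma}
\begin{proof}
The bet $c$ is optimal or interior, so $\ell_Q(c)$ is finite and $1+cY>0$ almost surely. Also, $c$ maximizes $\ell_Q$ on the segment from $c$ to $\beta$, by optimality in the first case and by concavity in the second. With $R:=(1+\beta Y)/(1+cY)\geq0$, this gives, for $0<t\leq1/2$,
\[
\E\left[\frac{\ln(1+t(R-1))}{t}\right]=\frac{\ell_Q(c+t(\beta-c))-\ell_Q(c)}{t}\leq0\,.
\]
The integrand is at least $t^{-1}\ln(1-t)\geq-2$, and it tends to $R-1$ as $t\downarrow0$. Fatou's lemma yields $\E[R]\leq1$. The last claim follows by independence.
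\end{proof}

The next lemma describes the oracle's random walk. For $h>0$, define
\[
T(h):=\inf\{n\geq1:\Wealth_n(b)\geq e^h\}\,.
\]
\begin{lemma}
\label{lemma:walk}
We have $b\Delta\leq(1+M^2)\ell$ and, for every $h>0$,
\[
\E[|\ell T(h)-h|]\leq\ln M+\sqrt{2M(h+\ln M)}\,.
\]
\end{lemma}
\begin{proof}
Let $Z:=\ln(1+bY)$. Then, $\E[Z]=\ell$, and $\E[e^{-Z}]\leq1$ by Lemma~\ref{lemma:ratio} with $c=b$ and $\beta=0$. Since $Z\leq\ln M$, Taylor's theorem gives
\[
e^{-Z}\geq1-Z+\frac{Z^2}{2M}
\quad\text{and}\quad
e^Z\leq1+Z+\frac{MZ^2}{2}\,.
\]
Taking expectations, the first inequality gives $\E[Z^2]\leq2M\ell$. The second then gives $b\Delta=\E[e^Z]-1\leq(1+M^2)\ell$.

Let $G_n:=\ln\Wealth_n(b)$ and $T:=T(h)$. The steps of $G_n$ are at most $\ln M$, so $G_{T\wedge N}\leq h+\ln M$ for every $N$. Wald's first identity at $T\wedge N$ and monotone convergence give $\ell\,\E[T]\leq h+\ln M$. By the second identity,
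\[
\E[(G_T-\ell T)^2]=\Var(Z)\,\E[T]\leq2M(h+\ln M)\,.
\]
Since $0\leq G_T-h\leq\ln M$, the triangle and Cauchy--Schwarz inequalities conclude the proof.
\end{proof}

Now, we estimate the prior mass of two intervals. This is the only step that uses Definition~\ref{def:prior}.
\begin{lemma}
\label{lemma:mass}
Let $a:=a_+(F)<\infty$ and $\epsilon\in(0,1/3)$. There is $C<\infty$, depending only on $\mu_0,F,\epsilon$, such that for all $b\in(0,1/\mu_0]$ and $H\geq1$,
\[
F([(1-\epsilon)b,b])\geq C^{-1}e^{-(1+\epsilon)a\LL(b)}
\quad\text{and}\quad
F([b/H,4Mb])\leq CHe^{-(1-\epsilon)a\LL(b)}\,.
\]
\end{lemma}
\begin{proof}
Since $1\leq a<\infty$, we can choose $b_0\in(0,(4M)^{-2}]$ such that
\[
(\ln(1/\beta))^{-(1+\epsilon)a}\leq\beta f(\beta)\leq(\ln(1/\beta))^{-(1-\epsilon)a}
\qquad(0<\beta\leq4Mb_0)\,.
\]
Suppose $b\leq b_0$, so that $\ln(1/b)=e^{\LL(b)}$. On the first interval, $\ln(1/\beta)\leq2\ln(1/b)$ and $\int\mathrm d\beta/\beta\geq\epsilon$. On the second, $\ln(1/\beta)\geq\frac12\ln(1/b)$ and $\int\mathrm d\beta/\beta=\ln(4MH)\leq4MH$. Integrating the density bounds proves both claims.

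Suppose $b>b_0$, so that $0\leq\LL(b)\leq\LL(b_0)$. The second claim holds for large $C$ because $F$ has total mass 1. For the first, the interval $[(1-\epsilon)b,(1-\epsilon/2)b]$ has length at least $\epsilon b_0/2$. It lies in the fixed compact set $[b_0/2,(1-\epsilon/2)/\mu_0]$, where $f$ has a positive infimum.
\end{proof}

\subsection{An upper bound on the portfolio wealth}

The following lemma is the heart of the proof.
\begin{lemma}
\label{lemma:envelope}
Let $F$ be any prior, $H\geq1$, and $u>0$. With probability at least $1-4/u$, simultaneously for all $n\leq H/\ell$,
\[
\Wealth_n^F\leq ue^{1+M^2}+uF([b/H,4Mb])\Wealth_n(b)+u^3\,.
\]
\end{lemma}
\begin{proof}
Put $c:=4Mb$ and $J:=[b/H,c]$. The three terms will bound the contributions of the bets below $J$, in $J$, and above $J$. We use at most four nonnegative supermartingales $U^{(1)},\ldots,U^{(4)}$, each starting from a value at most 1. By Ville's inequality, they all stay below $u$ forever with probability at least $1-4/u$, and we work on this event. We also use that mixtures of nonnegative supermartingales are supermartingales, by Tonelli's theorem.

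\emph{Small and negative bets.}
For $\beta<b/H$, we have $\E[1+\beta Y]\leq1+b\Delta/H$. So, we can take
\[
U_n^{(1)}:=(1+b\Delta/H)^{-n}\int_{\beta<b/H}\Wealth_n(\beta)\,\mathrm dF(\beta)\,.
\]
For $n\leq H/\ell$, Lemma~\ref{lemma:walk} gives $(1+b\Delta/H)^n\leq e^{b\Delta/\ell}\leq e^{1+M^2}$. Hence, these bets contribute at most $ue^{1+M^2}$.

\emph{Bets in $J$.}
If $F(J)=0$, they contribute nothing. Otherwise, by Lemma~\ref{lemma:ratio}, we can take
\[
U_n^{(2)}:=\frac1{F(J)}\int_J\frac{\Wealth_n(\beta)}{\Wealth_n(b)}\,\mathrm dF(\beta)\,.
\]
Hence, these bets contribute at most $uF(J)\Wealth_n(b)$.

\emph{Large bets.}
If $c\geq1/\mu_0$, there are none. Otherwise, $c$ and $(2M+1)b\leq c$ are admissible, and by Lemma~\ref{lemma:ratio} we can take
\[
U_n^{(3)}:=\int_{\beta>c}\frac{\Wealth_n(\beta)}{\Wealth_n(c)}\,\mathrm dF(\beta)
\quad\text{and}\quad
U_n^{(4)}:=\frac{\Wealth_n((2M+1)b)}{\Wealth_n(b)}\,.
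\]
For $z:=bY_i$, we have $1+z\leq M$, and therefore
\[
(1+(2M+1)z)^2-(1+4Mz)(1+z)^2=4Mz^2(M-1-z)\geq0\,.
\]
Dividing by $(1+z)^2$ and multiplying over $i\leq n$ gives $\Wealth_n(c)\leq(U_n^{(4)})^2$. Hence, these bets contribute $U_n^{(3)}\Wealth_n(c)\leq u^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Fix $\epsilon\in(0,1/3)$, and take $C$ from Lemma~\ref{lemma:mass}. Set
\[
A:=\ln(1/\alpha),\qquad L:=a_+(F)\LL(b)\geq0,\qquad H:=A+L,\qquad T_\pm:=T((1\pm3\epsilon)H)\,.
\]
Write $\tau:=\tau_\alpha^F$, and note that $\widetilde B_\alpha^F(Q)=H/\ell$. Choose $A_0\geq1$ such that $\epsilon A_0\geq\ln C$ and
\begin{equation}
\label{eq:large}
Cx^2e^{-2\epsilon x}<\tfrac12
\quad\text{and}\quad
(xe^{1+M^2}+x^3)e^{-x}<\tfrac12
\qquad(x\geq A_0)\,.
\end{equation}
This choice does not depend on $Q$. From now on, assume $A\geq A_0$.

\paragraph{Rejection is not late.}
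Concavity of the logarithm gives $\Wealth_n(tb)\geq\Wealth_n(b)^t$ for $t\in[0,1]$. At time $n=T_+$, which is finite almost surely by Lemma~\ref{lemma:walk}, every bet in $[(1-\epsilon)b,b]$ therefore has wealth at least $e^{(1-\epsilon)(1+3\epsilon)H}\geq e^{(1+\epsilon)H}$. By Lemma~\ref{lemma:mass},
\[
\Wealth_{T_+}^F\geq C^{-1}e^{(1+\epsilon)(H-L)}=C^{-1}e^{(1+\epsilon)A}\geq1/\alpha\,.
\]
Thus, $\tau\leq T_+$ almost surely.

\paragraph{Rejection is not early.}
Let $\mathcal E$ be the event of Lemma~\ref{lemma:envelope} with $u=A$, so that $\Pr\{\mathcal E^c\}\leq4/A$. If $1\leq n<T_-$, Lemma~\ref{lemma:mass} gives
\[
F([b/H,4Mb])\Wealth_n(b)\leq CHe^{-(1-\epsilon)L+(1-3\epsilon)H}=CHe^{(1-\epsilon)A-2\epsilon H}\,.
\]
If also $n\leq H/\ell$, then on $\mathcal E$ we obtain
\[
\alpha\Wealth_n^F\leq CH^2e^{-2\epsilon H}+(Ae^{1+M^2}+A^3)e^{-A}<1,
\]
where we used $H\geq A\geq A_0$ and \eqref{eq:large}. Thus, $\tau\geq\min\{T_-,H/\ell\}$ on $\mathcal E$.

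\paragraph{Convergence in $L^1$.}
If $\ell\tau\geq H$, then $H\leq\ell\tau\leq\ell T_+$. If $\ell\tau<H$, then either $\ell T_-\leq\ell\tau<H$ or $\mathcal E$ fails. In every case,
\[
|\ell\tau-H|\leq|\ell T_+-H|+|\ell T_--H|+H\,\mathbf 1\{\mathcal E^c\}\,.
\]
For $h\leq2H$, the bound in Lemma~\ref{lemma:walk} is at most $3M\sqrt H$, because $H\geq1$ and $M\geq2$. Hence, $\E[|\ell T_\pm-H|]\leq3\epsilon H+3M\sqrt H$. Dividing by $H\geq A$, we get
\[
\E\left[\left|\frac{\tau}{\widetilde B_\alpha^F(Q)}-1\right|\right]\leq6\epsilon+\frac{6M}{\sqrt A}+\frac4A\,.
\]
The right-hand side does not depend on $Q$. Letting $\alpha\downarrow0$ and then $\epsilon\downarrow0$ proves the $L^1$ limit. The statement on expectations follows from $|\E[V]-1|\leq\E[|V-1|]$.
\end{proof}

\begin{remark}
The proof for $b>0$ assumes nothing about the prior on negative bets, so it also covers one-sided tests. Moreover, if $a_+(F)=\infty$, the second bound of Lemma~\ref{lemma:mass} holds with any fixed finite $a\geq1$, by the same proof. The argument against early rejection uses only that bound. Hence, in this case $\E_Q[\tau_\alpha^F]\geq(1-o(1))(\ln(1/\alpha)+a\LL(\beta_Q^\star))/\lstar_Q$ as $\alpha\downarrow0$, uniformly over alternatives with $\beta_Q^\star>0$.
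\end{remark}

\end{document}
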